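\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Asymptotic Enumeration of Multisets:\\ Beyond the Subexponential Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g_{n,N}$ count the multisets of total size $n$ with $N$ components from a class with counting sequence $(c_k)$ and radius of convergence $0<\rho<1$. Panagiotou and Ramzews determined $g_{n,N}$ asymptotically when $(c_k)$ is subexponential, which means that it satisfies a ratio condition and a convolution condition. We prove an asymptotic formula that needs only the ratio condition and is uniform in $N\ge1$. When $c_k\rho^k$ is regularly varying and not summable, we evaluate it by a single saddle-point expression. This covers the logarithmic case with an arbitrary slowly varying factor, and also the critical window of the expansive case, which was left as an open problem. Conversely, we show that the formula of Panagiotou and Ramzews characterises subexponential sequences, even if it is only assumed along one sequence $N\to\infty$. The key step is that the convolution condition by itself implies the ratio condition.
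\end{abstract}

\section{Introduction \& Main Results}

Consider a combinatorial class $\C$ with $c_k<\infty$ objects of size $k\in\Nat$. A \emph{$\C$-multiset} is a finite unordered collection of such objects, with repetitions allowed. Its members are called components, and its size is the sum of their sizes. Write $g_{n,N}$ for the number of $\C$-multisets of size $n$ with $N$ components, and $g_n=\sum_Ng_{n,N}$. With $C(x)=\sum_{k\ge1}c_kx^k$ one has
\begin{equation}\label{eq:G}
G(x,y):=\sum_{n,N}g_{n,N}x^ny^N=\exp\Big(\sum_{j\ge1}y^j\frac{C(x^j)}{j}\Big),
\end{equation}
see \cite{FS}. This identity defines $g_{n,N}$ for arbitrary real $c_k\ge0$, and we work in that generality. \emph{Throughout, $c_k>0$ for all large $k$, and $C$ has radius of convergence $0<\rho<1$.} We set
\[
m:=\min\{k:c_k>0\},\qquad c:=c_m,\qquad M:=n-mN .
\]
The series $C$ is \emph{subexponential} if, as $n\to\infty$,
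\begin{align}
c_n^{-1}\sum_{0\le k\le n}c_kc_{n-k}&\to2C(\rho)<\infty\qquad\text{and}\tag{$S_1$}\label{S1}\\
c_{n-1}/c_n&\to\rho.\tag{$S_2$}\label{S2}
\end{align}
The main theorem of Panagiotou and Ramzews \cite{PR1} says that under these two conditions
\begin{equation}\label{eq:PR}
g_{n,N}\sim\frac1{\Gamma(c)}\exp\Big(\sum_{j\ge1}\frac{C(\rho^j)-c\rho^{jm}}{j\rho^{jm}}\Big)\,N^{c-1}\,c_{n-m(N-1)},\qquad N,M\to\infty .
\end{equation}
We answer two questions about this result. What replaces \eqref{eq:PR} when \eqref{S1} is dropped? And for exactly which sequences does \eqref{eq:PR} hold?

\paragraph{Example.} \emph{Let $\C$ consist of the non-empty binary words, so that $c_k=2^k$. Then \eqref{S2} holds and \eqref{S1} fails. The later paper \cite{PR2} gives one formula for $g_{n,N}$ when $N\le(1-\eps)\sqrt{2n}$ and a different one when $N\ge(1+\eps)\sqrt{2n}$. The range in between is not covered there.}

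\medskip
As in \cite{PR1}, we discard the smallest objects and reduce the size of all others by $m$. Put
\[
a_k:=c_{m+k},\qquad A(x):=\sum_{k\ge1}a_kx^k,\qquad R(x,u):=\exp\Big(\sum_{j\ge2}u^j\frac{A(x^j)}{j}\Big),
\]
and
\[
W(u)=\sum_{\ell\ge0}w_\ell u^\ell:=\frac{R(\rho,u)}{(1-u)^{c}},\qquad h_M:=[x^M]\,e^{A(x)}R(x,1).
\]
Our first result removes \eqref{S1} and every restriction on $N$.

\begin{theorem}\label{thm:ratio}
Suppose that \eqref{S2} holds. Then, as $M\to\infty$ and uniformly in $N\ge1$,
\begin{equation}\label{eq:main}
g_{n,N}\sim\sum_{1\le k\le N}w_{N-k}\,[x^M]\frac{A(x)^k}{k!}.
\end{equation}
If $C$ is subexponential, then the right-hand side is $\sim c_{n-m(N-1)}\,[u^{N-1}]W(u)e^{uA(\rho)}$, again uniformly in $N\ge1$.
\end{theorem}

The proof is in Section~\ref{sec:ratio}. Letting $N\to\infty$ in the last statement gives \eqref{eq:PR}. In general, \eqref{eq:main} reduces the problem to counting \emph{labelled} sets. The smallest objects and all symmetries enter only through the fixed sequence $w_\ell\sim R(\rho,1)\ell^{c-1}/\Gamma(c)$. The remaining case of bounded $M$ is elementary, see \eqref{eq:exact}.

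Next we evaluate \eqref{eq:main} in the most studied setting,
\begin{equation}\label{eq:RV}
c_n=\lambda(n)\,n^{\alpha-1}\rho^{-n},\qquad\alpha\in\mathbb R,\quad\lambda\text{ slowly varying}.
\end{equation}
If $C(\rho)<\infty$, then $C$ is subexponential by Lemma~\ref{lem:std}(i) below. So let $C(\rho)=\infty$, which forces $\alpha\ge0$. Let $(z,v)\in(0,\rho)\times(0,1)$ be the solution, unique as we shall see, of
\begin{equation}\label{eq:saddle}
vzA'(z)+\frac1{\log(\rho/z)}=M,\qquad vA(z)+\frac{cv}{1-v}=N,
\end{equation}
and put
\begin{equation}\label{eq:param}
\chi:=\log(\rho/z),\qquad\mu:=vA(z),\qquad\theta:=M\chi-1>0 .
\end{equation}
We write $\varphi$ for the standard normal density, $\gamma_\theta(y)=y^{\theta-1}e^{-y}/\Gamma(\theta)$, $y>0$, for the Gamma density, and $\Gamma_\theta$ for a random variable with density $\gamma_\theta$.

\begin{theorem}\label{thm:RV}
Suppose that \eqref{eq:RV} holds and $C(\rho)=\infty$. Then, as $N,M\to\infty$,
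\[
g_{n,N}\sim\frac{W(v)\,e^{\mu}}{z^Mv^N}\cdot\frac{\chi\,\gamma_\theta(\theta+1)}{\sqrt\mu}\cdot\Psi\big((1-v)\sqrt\mu\big),
\quad\text{where}\quad
\Psi(\xi):=\E\,\varphi\Big(\frac{\sqrt{1+\alpha}\,(\Gamma_c-c)}{\xi}\Big).
\]
\end{theorem}

No relation between $N$ and $M$ is required. For $\alpha>0$, the two phases found in \cite{PR2} correspond to $(1-v)\sqrt\mu\to\infty$ and $(1-v)\sqrt\mu\to0$. Describing the scaling window between them is posed there as an open problem. Inside the window the answer has a simple form.

\begin{corollary}\label{cor:window}
In the setting of Theorem~\ref{thm:RV}, let $z_*$ solve the first equation in \eqref{eq:saddle} with $v=1$. Put $N_*=A(z_*)$ and $\sigma=\sqrt{N_*/(1+\alpha)}$. If $M\to\infty$ and $(N-N_*)/\sigma\to\tau\in\mathbb R$, then
\[
g_{n,N}\sim h_M\,\sigma^{c-1}\int_0^\infty\frac{s^{c-1}}{\Gamma(c)}\,\varphi(\tau-s)\,ds .
\]
\end{corollary}

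Both statements are proved in Section~\ref{sec:RV}.

\paragraph{Example (continued).} \emph{For binary words $m=\alpha=1$, $c=2$ and $A(x)=4x/(1-2x)$, which gives $N_*=\sqrt{2M}+O(1)$. Hence, with $\Phi$ the normal distribution function,
\[
g_{n,N}\sim h_{n-N}\,(n/2)^{1/4}\big(\tau\Phi(\tau)+\varphi(\tau)\big)\qquad\text{for }N=\sqrt{2n}+(\tau+o(1))(n/2)^{1/4}.
\]}

Our last result determines the exact scope of \eqref{eq:PR}. It assumes no regularity, and in particular not \eqref{S2}. For integer $c_k$, the \emph{remainder} of a multiset is what is left after deleting all components of size $m$ and one largest component.

\begin{theorem}\label{thm:char}
The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $C$ is subexponential.
\item $c_n^{-1}\sum_{0\le k\le n}c_kc_{n-k}$ has a finite limit.
\item There is a sequence $N=N(M)\to\infty$ such that, with $n=M+mN$, the quotient $g_{n,N}/(N^{c-1}c_{n-m(N-1)})$ has a finite limit as $M\to\infty$.
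\item $c_n/g_n$ has a positive limit.
\end{enumerate}
For integer $c_k$ they are also equivalent to the following.
\begin{enumerate}[label=(\roman*),resume]
\item The remainder of a uniformly random $\C$-multiset of size $n$ with $N$ components converges in distribution to a random finite multiset as $N,M\to\infty$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:char}. That (i) implies the other statements is known, see \cite{PR1,BBCR}. The converses are the new part. By (ii), condition \eqref{S2} can be deleted from the hypothesis of \eqref{eq:PR}. By (iii), no other sequence satisfies \eqref{eq:PR}, even with a different constant.

\paragraph{Proof Strategy.}
For Theorem~\ref{thm:ratio} we show that \eqref{S2} passes from $A$ to $A^k$, uniformly in $k=o(M)$. This allows us to replace $x$ by $\rho$ in the factor $R(x,u)$. For Theorem~\ref{thm:RV} we size-bias a sum of independent variables twice. The resulting identity has bounded kernels and yields a local limit theorem in both the Gamma and the Gaussian regime. Theorem~\ref{thm:char} rests on a maximum principle. We show that convolution strictly shrinks the largest relative increase of a sequence. Hence a sequence of mass less than one that is asymptotically half of its own convolution square is asymptotically non-increasing.

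\paragraph{Plan of the Paper.}
Sections~\ref{sec:related} and~\ref{sec:disc} discuss earlier work and the limits of our results. Section~\ref{sec:subexp} proves the required facts on subexponential series. The main theorems are proved in Section~\ref{sec:proofs}.

\paragraph{Notation.}
We write $(f*g)_n=\sum_{0\le k\le n}f_kg_{n-k}$. The letters $D,D',d,d'$ denote positive constants that may depend on the given sequence and may change from line to line. Convergence in distribution is denoted by $\Rightarrow$.

\subsection{(More) Related Work}\label{sec:related}

In the \emph{subexponential} case, fixed $N$ was treated by Bell, Bender, Cameron and Richmond \cite{BBCR} and growing $N$ in \cite{PR1}; see also \cite{Stu}. The paper \cite{BBCR} studies when the probability of connectedness $c_n/g_n$ converges. Theorem~\ref{thm:char} gives a necessary and sufficient condition for a positive limit.

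In the \emph{expansive} case $\alpha>0$ of \eqref{eq:RV}, the closest work is \cite{PR2}, which requires $N$ to stay a constant factor away from the threshold. Its companion \cite{PR3} contains a Gaussian local limit theorem for the number of components. It corresponds to the case of $\alpha>0$ and bounded $t$ in Proposition~\ref{prop:LLT} below.

In the \emph{logarithmic} case $\alpha=0$, Hwang \cite{Hw1,Hw2} obtained asymptotics uniform in $N$ for polynomials over finite fields, and for classes whose generating series has a logarithmic singularity and satisfies further analytic conditions. The book \cite{ABT} treats asymptotically constant $\lambda$ by probabilistic methods, and our use of size-biasing is inspired by it. Theorem~\ref{thm:RV} needs no analytic continuation and allows $\lambda$ to vanish, diverge or oscillate.

Under \eqref{S2} alone, Bell and Burris \cite{BB} showed that $g_{n-1}/g_n\to\rho$. Lemma~\ref{lem:ratio} is in the spirit of their work.

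Conditions \eqref{S1} and \eqref{S2} go back to Chover, Ney and Wainger \cite{CNW}. The converse theorem of Embrechts and Hawkes \cite{EH} for the coefficients of $e^{C}$ assumes \eqref{S2}, and so does its recent extension \cite{MW}. Foss and Korshunov \cite[Theorem~8]{FK} derived (i) from (ii) under the one-sided assumption $\liminf c_{n-1}/c_n\ge\rho$. Theorem~\ref{thm:S1S2} removes this assumption. It is the counterpart for point probabilities of their Conjecture~1, which concerns distribution tails.

\subsection{Discussion -- The Scope of the Results}\label{sec:disc}

Theorems~\ref{thm:ratio} and~\ref{thm:RV} together give explicit asymptotics as $N,M\to\infty$ for every sequence of the form \eqref{eq:RV}. Under \eqref{S2} alone we do not obtain a closed form for the labelled counts in \eqref{eq:main}. We do not treat $\rho=0$, periodic supports, or $\rho=1$. The last case includes integer partitions, and there $R(\rho,1)$ is infinite. We also make no claim about the conjecture on tails in \cite{FK}.

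\section{Subexponential Power Series}\label{sec:subexp}

In this section all series have non-negative coefficients that are eventually positive. We first record some standard facts.

\begin{lemma}\label{lem:std}
Let $F(x)=\sum_nf_nx^n$ satisfy \eqref{S2} with $0<\rho<\infty$.
\begin{enumerate}[label=(\roman*)]
\item $F$ is subexponential if and only if $\lim_{K\to\infty}\limsup_{n\to\infty}f_n^{-1}\sum_{K<k<n-K}f_kf_{n-k}=0$. In particular, subexponentiality passes to any sequence that is $\sim Df_{n+j}$ for a fixed integer $j$.
\item If $F$ is subexponential, then $[x^n]F^k\sim kF(\rho)^{k-1}f_n$ for fixed $k\ge1$, and $[x^n]e^F\sim e^{F(\rho)}f_n$.
\item If $E(x)$ has radius of convergence larger than $\rho$ and $E(\rho)\ne0$, then $[x^n]EF\sim E(\rho)f_n$.
\end{enumerate}
\end{lemma}

Part (i) holds because the omitted terms of the convolution are $\sim2f_n\sum_{k\le K}f_k\rho^k$. For (ii) see \cite[Theorem~4.30]{FKZ}. Part (iii) is Schur's lemma, see \cite[Lemma~2.3]{PR1}. The main result of this section is the following.

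\begin{theorem}\label{thm:S1S2}
Let $Q(x)=\sum_{n\ge0}q_nx^n$ have a finite positive radius of convergence. If $(q*q)_n/q_n$ has a finite limit, then $Q$ is subexponential.
\end{theorem}

Its proof is based on the maximum principle announced above.

\begin{lemma}\label{lem:max}
Let $p_k\ge0$ for $k\ge0$ and $p_k>0$ for $k\ge k_0$. Suppose that $\beta:=\sum_kp_k<1$ and $(p*p)_k\sim2p_k$. Then
\[
\Theta:=\lim_{K\to\infty}\ \sup_{K\le i\le j}\frac{p_j}{p_i}=1 .
\]
\end{lemma}

\begin{proof}
Assume that $1<\Theta\le\infty$.

\emph{Step 1: extremal pairs.} If $\Theta<\infty$, choose a sequence of pairs $n<n'$ with $n\to\infty$ and $p_{n'}/p_n\to\Theta$. If $\Theta=\infty$, let $(n,n')$ maximise $p_{n'}/p_n$ over $k_0\le n\le n'\le T$, and let $T\to\infty$. Then $p_{n'}/p_n\to\infty$, and $n\to\infty$ because $p$ is bounded. Write $s=n'-n$ and $r=p_{n'}/p_n$. After passing to a subsequence we may assume that
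\begin{itemize}
\item $r\ge r_0$ for a constant $r_0>1$;
\item $s$ is constant or $s\to\infty$;
\item $p_ip_{n'-i}/p_{n'}\to\pi_i$ for every fixed $i$, where $\sum_i\pi_i\le2$.
\end{itemize}
All statements below refer to pairs far enough along this sequence. Choose $0<\delta<1/2$ with
\begin{equation}\label{eq:delta}
(\tfrac12+\delta)(1+r_0^{-1/2})\le1-2\delta .
\end{equation}
Fix $0<\eta<1$ and put $\bar r=(1+\eta)r$. By the choice of the pairs there is a $K_0\ge k_0$ such that
\begin{equation}\label{eq:E}
p_j\le\bar r\,p_i\qquad\text{for all }K_0<i\le j\le n'.
\end{equation}
Taking $i=n$ or $j=n'$ we get
\begin{equation}\label{eq:E2}
p_j\le(1+\eta)p_{n'}\quad(n\le j\le n'),\qquad\quad p_{n'}\le\bar r\,p_i\quad(K_0<i\le n').
\end{equation}

\emph{Step 2: a cut-off.} We claim that for every sufficiently large fixed $K$,
\begin{equation}\label{eq:cut}
\sum_{K<i\le K+s}p_ip_{n'-i}\le\eta\,p_{n'} .
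\end{equation}
For constant $s$ this follows from $\sum_i\pi_i<\infty$. Let $s\to\infty$. By \eqref{eq:E2}, the terms with $i\le s$ sum to at most $2p_{n'}\sum_{i>K}p_i$. The other terms are $p_{s+k}p_{n-k}$ with $1\le k\le K$. Here $p_{s+k}\to0$, while
\[
p_{n-k}\,p_{k_0+k}\le(p*p)_{n+k_0}\le3p_{n+k_0}\le6p_{n'} .
\]
So these $K$ terms are $o(p_{n'})$, and the claim follows. Fix such a $K\ge K_0$, with $K\ge k_0+s$ if $s$ is constant. For $\ell>2K$ write $(p*p)_\ell=2U_\ell+V_\ell$, where
\[
U_\ell=\sum_{0\le k\le K}p_kp_{\ell-k},\qquad V_\ell=\sum_{i+j=\ell,\ i,j>K}p_ip_j .
\]

\emph{Step 3: contraction.} We show that
\begin{equation}\label{eq:contr}
V_{n'}\le(1-2\delta)\,\bar r\,V_n+2\eta\,p_{n'} .
\end{equation}
By \eqref{eq:cut}, the terms of $V_{n'}$ with $\min\{i,j\}\le K+s$ contribute at most $2\eta p_{n'}$. Put $T_i=1$ if $K+s<i\le n'$ and $p_i>\sqrt{\bar r}\,p_{i-s}$, and $T_i=0$ otherwise. We have $T_iT_{i+s}=0$ for all $i$, since otherwise $p_{i+s}>\bar rp_{i-s}$, contrary to \eqref{eq:E}. Define
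\[
\psi(i,j)=\tfrac12+\delta(T_j-T_i),\qquad\text{so that}\qquad\psi(i,j)+\psi(j,i)=1 .
\]
Consider a term $p_ip_j$ of $V_{n'}$ with $i,j>K+s$. Charge the fraction $\psi(i,j)$ of it to the pair $(i-s,j)$ and the fraction $\psi(j,i)$ to the pair $(i,j-s)$. Both pairs index terms of $V_n$. A pair $(k,l)$ with $k+l=n$ and $k,l>K$ is charged at most
\[
\psi(k+s,l)\,p_{k+s}p_l+\psi(l+s,k)\,p_kp_{l+s} .
\]
If $T_{k+s}=T_{l+s}=1$, then $T_k=T_l=0$ and both weights equal $\frac12-\delta$. By \eqref{eq:E} the charge is then at most $(1-2\delta)\bar rp_kp_l$. Otherwise one of $p_{k+s}/p_k$ and $p_{l+s}/p_l$ is at most $\sqrt{\bar r}$, and the charge is at most $(\frac12+\delta)(\bar r+\sqrt{\bar r})p_kp_l$. By \eqref{eq:delta} this is again at most $(1-2\delta)\bar rp_kp_l$. Summing over $(k,l)$ proves \eqref{eq:contr}.

\emph{Step 4: the contradiction.} By hypothesis, $\bar r(p*p)_n-(p*p)_{n'}=(2\eta+o(1))p_{n'}$. Together with \eqref{eq:contr} this gives
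\begin{equation}\label{eq:tight}
\sum_{0\le k\le K}p_k\big(\bar r\,p_{n-k}-p_{n'-k}\big)+\delta\,\bar r\,V_n\le3\eta\,p_{n'} .
\end{equation}
Every term on the left is non-negative by \eqref{eq:E}.

Suppose that $s\to\infty$. Then $U_{n'}\le(1+\eta)\beta p_{n'}$ by \eqref{eq:E2}, and $V_{n'}\le(3/\delta+2)\eta p_{n'}$ by \eqref{eq:contr} and \eqref{eq:tight}. Hence $2\le2(1+\eta)\beta+(3/\delta+2)\eta$. As $\beta<1$, this is false for small $\eta$.

Suppose that $s$ is constant, and put $D=3/\min\{p_{k_0},p_{k_0+s}\}$, which does not depend on $\eta$. For $k\in\{k_0,k_0+s\}$, \eqref{eq:tight} and \eqref{eq:E2} give
\[
\bar rp_{n-k}-p_{n'-k}\le D\eta\,p_{n'}\le D\eta\,\bar rp_{n-k}.
\]
Let $\eta<1/D$. Since $n'-(k_0+s)=n-k_0$, the two inequalities combine to
\[
p_{n'-k_0}\ge(1-D\eta)^2\,\bar r^2\,p_{n-k_0-s}.
\]
This contradicts \eqref{eq:E} once $\eta$ is so small that $(1-D\eta)^2r_0>1$.
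\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S1S2}]
By rescaling $x$ we may assume that the radius of convergence is $1$. Call the limit $2L$. We first bound $Q(1)$ by comparing moments, an idea going back to Rudin \cite{Ru}. For $0<x<1$ and $e\in\Nat$, the inequality $(i+j)^e\ge i^e+j^e$ yields
\[
\sum_nn^e(q*q)_nx^n\ge2Q(x)\sum_nn^eq_nx^n .
\]
As $e\to\infty$, any fixed number of initial terms becomes negligible in both series. So their quotient tends to $2L$. Thus $Q(x)\le L$ for all $x<1$, and $0<Q(1)\le L$.

For $0<\zeta<1$ the sequence $p_n=q_n\zeta^n/L$ has sum $Q(\zeta)/L<1$ and satisfies $(p*p)_n\sim2p_n$. Lemma~\ref{lem:max} gives $\limsup q_{n+1}/q_n\le1/\zeta$. Letting $\zeta\to1$ we obtain $\liminf q_{n-1}/q_n\ge1$.

Theorem~8 of \cite{FK}, with $\hat\gamma=0$, states the following. Let $(f_n)$ be a probability distribution on $\Nat_0$ whose generating series has radius of convergence $1$. If $\liminf f_{n-1}/f_n\ge1$ and $(f*f)_n/f_n$ has a limit in $(0,\infty)$, then $(f_n)$ is subexponential. We apply this to $f_n=q_n/Q(1)$.
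\end{proof}

We now transfer Theorem~\ref{thm:S1S2} to the multiset construction. In the next two statements, $F(x)=\sum_{n\ge1}f_nx^n$ has radius of convergence $0<\rho<1$.

\begin{lemma}\label{lem:major}
Suppose that $(f*f)_n=O(f_n)$. Let $1\le u<1/\rho$ and $B(x)=\sum_{j\ge1}u^jF(x^j)/j$. Then $[x^n]B\sim uf_n$ and $[x^n]e^{B}=O(f_n)$.
\end{lemma}

\begin{proof}
Let $\mathbb S$ be the additive semigroup generated by $\{j:f_j>0\}$. If $f_j>0$, then $f_{n-j}=O(f_n)$. By iteration the same holds for every fixed $j\in\mathbb S$. Put $\tilde f_n=1$ for the finitely many $n\in\mathbb S$ with $f_n=0$, and $\tilde f_n=f_n$ otherwise. Then $(\tilde f*\tilde f)_n=O(f_n)$. Since $\tilde f$ is positive exactly on $\mathbb S$, there is a $D$ with $(\tilde f*\tilde f)_n\le D\tilde f_n$ for \emph{all} $n$.

In particular $\tilde f/D$ is supermultiplicative, so $f_n^{1/n}\to1/\rho$ by Fekete's lemma. The series $B-uF$ has radius of convergence at least $\min\{\sqrt\rho,1/u\}>\rho$. Hence $[x^n]B\sim uf_n$. The coefficients of $B$ vanish outside $\mathbb S$, so $[x^n]B\le D'\tilde f_n$ for all $n$. It follows that $[x^n]B^k\le(D')^kD^{k-1}\tilde f_n$. Dividing by $k!$ and summing over $k$ completes the proof.
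\end{proof}

\begin{proposition}\label{prop:conv}
Let $Q(x)=\sum_nq_nx^n=\exp\big(\sum_{j\ge1}F(x^j)/j\big)$. If $q_n/f_n\to L<\infty$, then $F$ is subexponential.
\end{proposition}

\begin{proof}
Since $q_n\ge f_n+(f*f)_n/2$, we have $L\ge1$, and Lemma~\ref{lem:major} applies with $u=1$. Thus $B_n:=[x^n]B\sim q_n/L$. As in \cite{EH} we differentiate $Q=e^B$. This gives the first of the identities
\[
q_n=\sum_{1\le k\le n}\frac kn\,B_kq_{n-k},\qquad\frac12(q*q)_n=\sum_{1\le k\le n}\frac kn\,q_kq_{n-k},
\]
and the second holds by symmetry. For fixed $k$, the first identity gives $\frac{n-k}{n}B_{n-k}q_k\le q_n$, so $q_kq_{n-k}=O(q_n)$. As $B_k\le q_k$, each fixed term of either sum is $O(q_n/n)$. For large $k$, the quotient of corresponding terms is close to $1/L$. Therefore $(q*q)_n\sim2Lq_n$. By Theorem~\ref{thm:S1S2} the series $Q$ is subexponential, and by Lemma~\ref{lem:std}(i) so is $F$.
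\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Setup and Notation}

We have $C(x)=x^m(c+A(x))$. Substituting $u=yx^m$ in \eqref{eq:G} therefore gives
\begin{equation}\label{eq:exact}
g_{n,N}=[x^Mu^N]\,\frac{e^{uA(x)}R(x,u)}{(1-u)^{c}}=\sum_{0\le k\le M}\nu_{N-k}\,h_{M,k}.
\end{equation}
Here $h_{M,k}=[x^Mu^k]e^{uA(x)}R(x,u)$, and $\nu_\ell=[u^\ell](1-u)^{-c}\sim\ell^{c-1}/\Gamma(c)$, with $\nu_\ell=0$ for $\ell<0$. Note that $h_M=\sum_kh_{M,k}$. Further, put
\[
b_{M,k}=[x^M]\frac{A(x)^k}{k!},\qquad W_\ell(x)=\sum_{r\ge0}w_{\ell,r}x^r=[u^\ell]\frac{R(x,u)}{(1-u)^c}.
\]
Then $w_\ell=W_\ell(\rho)$, and the right-hand side of \eqref{eq:main} is $\tilde g_{n,N}:=\sum_{1\le k\le N}w_{N-k}b_{M,k}$.

Fix $\rho<\rho_1<\sqrt\rho$. For $0<x\le\rho_1$ and $j\ge2$ we have $A(x^j)\le Dx^j$, so $R(x,\cdot)$ has radius of convergence larger than $1$. Lemma~\ref{lem:std}(iii) gives $W_\ell(x)\sim R(x,1)\nu_\ell$ as $\ell\to\infty$. Since also $w_\ell\ge\nu_\ell>0$, we obtain
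\begin{equation}\label{eq:w}
w_\ell\sim R(\rho,1)\frac{\ell^{c-1}}{\Gamma(c)},\qquad W_\ell(\rho_1)\le Dw_\ell,\qquad w_{N-k}\le D(1+k)^{|c-1|}w_{N-1},
\end{equation}
where the inequalities hold for all $\ell\ge0$, $N\ge1$ and $0\le k\le N$.

\subsection{Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

\begin{lemma}\label{lem:ratio}
Suppose that \eqref{S2} holds. If $M\to\infty$ and $1\le k=o(M)$, then $b_{M-1,k}/b_{M,k}\to\rho$.
\end{lemma}

\begin{proof}
Both numbers are positive for large $M$, because $a_j>0$ for large $j$. We use the identities
\[
Mb_{M,k}=\sum_jja_jb_{M-j,k-1},\qquad kb_{M,k}=\sum_ja_jb_{M-j,k-1}.
\]
Fix $J$. By the second identity, the terms with $j\le J$ in the first sum contribute at most $Jkb_{M,k}=o(Mb_{M,k})$. The same argument applies to $M-1$. Hence
\[
Mb_{M,k}\sim\sum_{j>J}ja_j\,b_{M-j,k-1},\qquad Mb_{M-1,k}\sim\sum_{j>J}(j-1)a_{j-1}\,b_{M-j,k-1}.
\]
Since $(j-1)a_{j-1}/(ja_j)\to\rho$, the claim follows by letting $J\to\infty$.
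\end{proof}

By \eqref{eq:exact} and \eqref{S2},
\begin{equation}\label{eq:double}
g_{n,N}=\sum_{0\le k\le N}\ \sum_{0\le r\le M}w_{N-k,r}\,b_{M-r,k},\qquad\tilde g_{n,N}\ge w_{N-1}a_M=w_{N-1}\,\rho^{-M+o(M)}.
\end{equation}
We first discard large $r$ and large $k$. Fix $\rho^2/\rho_1<x<\rho$ and put $\Xi_k=(1+k)^{|c-1|}A(x)^k/k!$. From $b_{j,k}\le x^{-j}A(x)^k/k!$ and \eqref{eq:w} we get, for any $r_0\ge0$,
\[
\sum_{r_0\le r\le M}w_{N-k,r}\,b_{M-r,k}\le D\,w_{N-1}\,x^{-M}(x/\rho_1)^{r_0}\,\Xi_k .
\]
So the terms with $r>M/2$ in \eqref{eq:double} contribute $O(w_{N-1}(x\rho_1)^{-M/2})$. This is $o(\tilde g_{n,N})$, because $x\rho_1>\rho^2$. Let $k_M=M/\sqrt{\log M}$. The terms with $k>k_M$ contribute at most $Dw_{N-1}x^{-M}\sum_{k>k_M}\Xi_k$, both to $g_{n,N}$ and to $\tilde g_{n,N}$. As $k_M\log k_M/M\to\infty$, this too is $o(\tilde g_{n,N})$.

The remaining non-zero terms have $r\le M/2$ and $1\le k\le k_M$. By Lemma~\ref{lem:ratio} there is a sequence $\eps_M\to0$ such that, for all these $r$ and $k$,
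\[
\Big|\frac{b_{M-r,k}}{b_{M,k}}-\rho^r\Big|\le(\rho+\eps_M)^r-\rho^r=o(1)\,\rho_1^r ,
\]
where the $o(1)$ is uniform in $r$. Consequently, uniformly in $\ell$ and $k$,
\[
\Big|\sum_{r\le M/2}w_{\ell,r}\frac{b_{M-r,k}}{b_{M,k}}-w_\ell\Big|\le\big(o(1)+(\rho/\rho_1)^{M/2}\big)W_\ell(\rho_1)=o(w_\ell).
\]
Take $\ell=N-k$, multiply by $b_{M,k}$ and sum over $k$. No error term depends on $N$, so \eqref{eq:main} follows.

Now let $C$, and hence $A$, be subexponential. For fixed $k$, Lemma~\ref{lem:std}(ii) gives $b_{M,k}/a_M\to A(\rho)^{k-1}/(k-1)!$. By Lemma~\ref{lem:major} we have $b_{M,k}\le h_{M,k}\le Du^{-k}a_M$ for some $u>1$, all $k$ and all large $M$. Dominated convergence and \eqref{eq:w} show that, uniformly in $N$,
\[
\tilde g_{n,N}=a_M\sum_{1\le k\le N}w_{N-k}\frac{A(\rho)^{k-1}}{(k-1)!}+o(w_{N-1}a_M).
\]
The sum equals $[u^{N-1}]W(u)e^{uA(\rho)}\ge w_{N-1}$, and $a_M=c_{n-m(N-1)}$. \qed

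\subsection{Proof of Theorem~\ref{thm:RV} and Corollary~\ref{cor:window}}\label{sec:RV}

In this section \eqref{eq:RV} holds and $A(\rho)=\infty$. In particular \eqref{S2} holds. The main step is a local limit theorem for $b_{M,k}$.

\begin{proposition}\label{prop:LLT}
Let $v=v(M)\in(0,1]$, let $z$ solve the first equation in \eqref{eq:saddle}, and define $\chi,\mu,\theta$ by \eqref{eq:param}. Suppose that $M,\mu\to\infty$. Then, uniformly in $k\in\mathbb Z$ and with $t=(k-\mu)/\sqrt\mu$,
\[
z^Mv^ke^{-\mu}\,b_{M,k}=\frac{\chi\,\gamma_\theta(\theta+1)}{\sqrt\mu}\Big(\varphi\big(t\sqrt{1+\alpha}\big)+o\big(e^{-|t|}\big)\Big),
\]
where $b_{M,k}=0$ for $k\le0$.
\end{proposition}

\begin{proof}
Note that $\chi\to0$. Let $X,X_1,X_2,\dots$ and $Y,Y_1,Y_2$ be independent, with
\[
\Pr[X=j]=\frac{a_jz^j}{A(z)},\qquad\Pr[Y=j]=\frac{ja_jz^j}{zA'(z)}.
\]
Put $S_k=X_1+\dots+X_k$ and $\omega=\chi\,\E X$. Then $\theta=\mu\omega$ and $j\Pr[X=j]=(\omega/\chi)\Pr[Y=j]$.

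Write $a_j\rho^j=\tilde\lambda(j)j^{\alpha-1}$ with $\tilde\lambda$ slowly varying. We use two standard facts \cite[Theorems~1.2.1 and~1.5.6]{BGT}. First, $\tilde\lambda(j)/\tilde\lambda(1/\chi)\to1$ uniformly for $\chi j$ in compact subsets of $(0,\infty)$. Second, for each $\eps>0$ this quotient is $O((\chi j)^\eps+(\chi j)^{-\eps})$ uniformly in $j\ge1$. They give $zA'(z)\sim\Gamma(\alpha+1)\chi^{-\alpha-1}\tilde\lambda(1/\chi)$. Moreover, the step function $f(y)=\chi^{-1}\Pr[Y=\lceil y/\chi\rceil]$ satisfies
\begin{equation}\label{eq:f}
f\to\gamma_{\alpha+1}\ \text{ locally uniformly on }(0,\infty),\qquad f(y)\le Dy^{-1/4}e^{-y/2}.
\end{equation}
Hence $f\to\gamma_{\alpha+1}$ in $L^2$, and $\chi Y\Rightarrow\Gamma_{\alpha+1}$ with convergence of all moments. We also have $\omega\to\alpha$. Indeed, $1/\omega=\E[1/(\chi Y)]$, and we apply Fatou's lemma if $\alpha=0$ and dominated convergence, with $\eps<\alpha$, if $\alpha>0$.

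For $k\ge1$ the left-hand side in the proposition equals $\Pr[\mathrm{Po}(\mu)=k]\Pr[S_k=M]$. The Poisson distribution satisfies
\[
\sqrt\mu\,\Pr[\mathrm{Po}(\mu)=k]=\varphi(t)+o(1)\qquad\text{and}\qquad\sqrt\mu\,\Pr[\mathrm{Po}(\mu)=k]\le De^{-2|t|},
\]
where the bound follows by comparison with $\mathrm{Po}(\mu e^{\pm2/\sqrt\mu})$. So it suffices to show that $P_k:=\Pr[S_k=M]/(\chi\gamma_\theta(\theta+1))$ satisfies
\begin{equation}\label{eq:P}
P_k=e^{-\alpha t^2/2}+o(1)\ \text{ for bounded }t,\qquad P_k\le D(1+|t|)^2\ \text{ for all }k\ge1 .
\end{equation}
By passing to subsequences we may assume that $\theta\to\theta_0\in[0,\infty]$, and for the first claim that $t$ converges.

Expand the square in $M^2\Pr[S_k=M]=\E[S_k^2;\,S_k=M]$ and use $M\chi=\theta+1$. This gives
\begin{equation}\label{eq:bias}
(\theta+1)^2\chi^{-1}\Pr[S_k=M]=k\omega\,I_k+k(k-1)\omega^2J_k ,
\end{equation}
where $I_k=\E\,\kappa_1(M-S_{k-1})$ and $J_k=\E\,\kappa_2(M-S_{k-2})$, with $J_1=0$ and
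\[
\kappa_1(j)=j\Pr[Y=j]=\chi jf(\chi j),\qquad\kappa_2(j)=\chi^{-1}\Pr[Y_1+Y_2=j]=(f*f)(\chi(j-1)).
\]
Here $f*f$ is the convolution on the real line. By \eqref{eq:f} and the Cauchy--Schwarz inequality, both kernels are bounded. Thus $I_k,J_k\le D$.

\emph{Case $\theta_0<\infty$.} Then $\omega=\theta/\mu\to0$, so $\alpha=0$. Moreover $\gamma_\theta(\theta+1)$ is of order $\theta$. By \eqref{eq:bias} we get $P_k\le D(1+k/\mu)^2$, which gives the bound in \eqref{eq:P}. For fixed $s>0$,
\[
1-\E e^{-s\chi X}=\omega\,\E\frac{1-e^{-s\chi Y}}{\chi Y}\sim\omega\log(1+s).
\]
So for $k\sim\mu$ both $\chi S_{k-1}$ and $\chi S_{k-2}$ converge in distribution to $\Gamma_{\theta_0}$, where $\Gamma_0=0$. Extend $\gamma_2$ by zero to the real line; it is then bounded and uniformly continuous. By \eqref{eq:f} and the $L^2$ convergence of $f$, both $\kappa_1(j)$ and $\kappa_2(j)$ equal $\gamma_2(\chi j)+o(1)$, uniformly in $j\in\mathbb Z$. Hence
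\[
I_k,\,J_k\to\E\,\gamma_2(\theta_0+1-\Gamma_{\theta_0})=\gamma_{\theta_0+2}(\theta_0+1)>0 .
\]
Now \eqref{eq:bias} gives
\[
\chi^{-1}\Pr[S_k=M]\sim\frac{\theta}{\theta+1}\,\gamma_{\theta+2}(\theta+1)=\gamma_\theta(\theta+1),
\]
as required.

\emph{Case $\theta_0=\infty$.} Here $\gamma_\theta(\theta+1)\sim(2\pi\theta)^{-1/2}$. Let $\phi_X$ and $\phi_Y$ be the characteristic functions of $\chi X$ and $\chi Y$. Then
\[
J_k=\frac1{2\pi}\int_{|s|\le\pi/\chi}\phi_Y(s)^2\,\phi_X(s)^{k-2}\,e^{-is(\theta+1)}\,ds .
\]
Let $\mathcal I$ be the set of integers in $[1/\chi,2/\chi]$. By \eqref{eq:f} we have $\Pr[X=j]\ge d\omega\chi$ for $j\in\mathcal I$. The triangle inequality and the usual bound for the Dirichlet kernel give, for $|s|\le\pi/\chi$,
\[
|\phi_X(s)|\le1-d\omega\chi\Big(|\mathcal I|-\Big|\sum_{j\in\mathcal I}e^{is\chi j}\Big|\Big)\le1-d'\omega\min\{s^2,1\}.
\]
Let $k\ge\mu/2$. Then $|\phi_X(s)|^{k-2}\le\exp(-d\theta\min\{s^2,1\})$. By Parseval's identity, the range $|s|>1$ contributes at most $e^{-d\theta}\|f\|_2^2$ to $J_k$. The range $|s|\le1$ contributes $O(\theta^{-1/2})$. So \eqref{eq:bias} gives $P_k\le D(k/\mu)^2$. For $k<\mu/2$, the bounds $I_k,J_k\le D$ give $P_k=O(\sqrt\theta)=O(\sqrt\mu)=O(|t|)$. This proves the bound in \eqref{eq:P}.

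Finally, let $t$ converge. From $\E(\chi X)^{j+1}=\omega\,\E(\chi Y)^j$ we obtain
\[
\operatorname{Var}(\chi X)=\omega(\alpha+1-\omega+o(1))\sim\omega,\qquad\E|\chi X-\omega|^3=O(\omega).
\]
Also $((k-2)\omega-\theta-1)/\sqrt\theta=t\sqrt\alpha+o(1)$. By Lyapunov's theorem, $(\chi S_{k-2}-\theta-1)/\sqrt\theta$ is asymptotically normal with mean $t\sqrt\alpha$ and variance $1$. Substitute $s=y/\sqrt\theta$ in the range $|s|\le1$ and note that $\phi_Y(y/\sqrt\theta)\to1$. Dominated convergence gives $\sqrt\theta J_k=\varphi(t\sqrt\alpha)+o(1)$. The second term in \eqref{eq:bias} is therefore of order $\theta^{3/2}$, while the first is $O(\theta)$. This proves \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RV}]
For each $v\in(0,1]$, the first equation in \eqref{eq:saddle} has a unique solution $z$, which is continuous and decreasing in $v$. The quotient $zA'(z)/A(z)$ increases with $z$. Hence $vA(z)=(M-1/\chi)A(z)/(zA'(z))$ increases with $v$. It tends to $0$ as $v\to0$, because $\chi\ge1/M$. So the left-hand side of the second equation increases continuously from $0$ to $\infty$ on $(0,1)$, and \eqref{eq:saddle} has a unique solution.

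Let $N,M\to\infty$. The first equation forces $\chi\to0$, so $A(z)\to\infty$. If $\mu$ were bounded along a subsequence, then $v\to0$ and $N$ would be bounded there. Thus $\mu\to\infty$.

Let $Z$ have the distribution $\Pr[Z=\ell]=w_\ell v^\ell/W(v)$, and put
\[
\xi=(1-v)\sqrt\mu,\qquad T=\frac{N-Z-\mu}{\sqrt\mu}=\frac{cv-(1-v)Z}{\xi}.
\]
Theorem~\ref{thm:ratio} and Proposition~\ref{prop:LLT} give
\[
g_{n,N}\sim\frac{W(v)e^\mu}{z^Mv^N}\cdot\frac{\chi\gamma_\theta(\theta+1)}{\sqrt\mu}\Big(\E\,\varphi\big(T\sqrt{1+\alpha}\big)+o\big(\E e^{-|T|}\big)\Big).
\]
It remains to show that the last bracket is $\sim\Psi(\xi)$. We may assume that $\xi\to\xi_0\in[0,\infty]$.

If $\xi_0=\infty$, then $T\to0$ in probability, since $\E Z=cv/(1-v)+O(1)$. The bracket and $\Psi(\xi)$ then both tend to $\varphi(0)$.

If $\xi_0<\infty$, then $v\to1$. By \eqref{eq:w} and $W(v)\sim R(\rho,1)(1-v)^{-c}$,
\begin{equation}\label{eq:Z}
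\Pr[Z=\ell]\sim(1-v)\,\gamma_c((1-v)\ell),
\end{equation}
uniformly for $(1-v)\ell$ in compact subsets of $(0,\infty)$. In particular $(1-v)Z\Rightarrow\Gamma_c$, which settles the case $0<\xi_0<\infty$.

Let $\xi_0=0$. The event $|T|>c/(2\xi)$ contributes $O(e^{-c/(2\xi)})=o(\xi)$ to both expectations. The values of $T$ lie in a lattice of spacing $\mu^{-1/2}$. By \eqref{eq:Z}, each lattice point $t$ with $|t|\le c/(2\xi)$ has probability $O(\xi\mu^{-1/2})$. For bounded $t$ this probability is $\sim\gamma_c(c)\,\xi\mu^{-1/2}$. Hence $\E e^{-|T|}=O(\xi)$ and
\[
\E\,\varphi\big(T\sqrt{1+\alpha}\big)\sim\frac{\gamma_c(c)\,\xi}{\sqrt{1+\alpha}}\sim\Psi(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Apply Proposition~\ref{prop:LLT} with $v=1$, so that $\mu=N_*\to\infty$. With $\Lambda=z_*^{-M}e^{\mu}\chi\gamma_\theta(\theta+1)/\sqrt\mu$ it reads
\[
b_{M,k}=\Lambda\Big(\varphi\big((k-N_*)/\sigma\big)+o\big(e^{-|t|}\big)\Big).
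\]
By Theorem~\ref{thm:ratio}, \eqref{eq:w} and the convergence of Riemann sums,
\[
g_{n,N}\sim\sum_{\ell\ge0}w_\ell\,b_{M,N-\ell}\sim R(\rho,1)\,\Lambda\,\sigma^c\int_0^\infty\frac{s^{c-1}}{\Gamma(c)}\varphi(\tau-s)\,ds .
\]
For fixed $M$ and $N\to\infty$ we have $g_{n,N}/\nu_N\to h_M$ and $\tilde g_{n,N}/\nu_N\to R(\rho,1)\sum_kb_{M,k}$. Since Theorem~\ref{thm:ratio} is uniform in $N$, it follows that $h_M\sim R(\rho,1)\sum_kb_{M,k}\sim R(\rho,1)\Lambda\sigma$. Combining the two estimates completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}\label{sec:char}

Assume (i). Then (ii) holds by definition and (iii) by \eqref{eq:PR}. Lemma~\ref{lem:std}(ii),(iii) gives $g_n\sim G(\rho,1)c_n$, and hence (iv). Statement (v) is \cite[Theorem~1.3]{PR1}.

Conversely, (ii) implies (i) by Theorem~\ref{thm:S1S2}, and (iv) implies (i) by Proposition~\ref{prop:conv} with $F=C$. For (iii) and (v) it suffices to show that
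\begin{equation}\label{eq:goal}
h_M/a_M\ \text{ has a finite limit as }M\to\infty .
\end{equation}
Indeed, $A$ is then subexponential by Proposition~\ref{prop:conv}, and so is $C$ by Lemma~\ref{lem:std}(i).

Assume (iii), so that $g_{n,N}/(\nu_Na_M)$ has a finite limit along $N=N(M)$. By \eqref{eq:exact} we have $g_{n,N}\ge\nu_{N-2}h_{M,2}\ge\nu_{N-2}(a*a)_M/2$. Thus $(a*a)_M=O(a_M)$, and Lemma~\ref{lem:major} gives $h_{M,k}\le Du^{-k}a_M$ for some $u>1$, all $k$ and all large $M$. The quotient $\nu_{N-k}/\nu_N$ is at most $D(1+k)^{|c-1|}$, and it tends to $1$ for fixed $k$. Therefore
\[
\frac{g_{n,N}}{\nu_N}-h_M=\sum_k\Big(\frac{\nu_{N-k}}{\nu_N}-1\Big)h_{M,k}=o(a_M),
\]
which proves \eqref{eq:goal}.

Assume (v). Define the \emph{excess} of a multiset to be its size minus $m$ times its number of components. There are $h_M$ multisets of excess $M$ without components of size $m$. One with $k$ components can be completed to $N$ components by objects of size $m$ in $\nu_{N-k}$ ways. For fixed $M$ these numbers are asymptotically equal as $N\to\infty$. So we may choose $N(M)\to\infty$ such that, in a uniformly random multiset, the components of size larger than $m$ are within total variation distance $1/M$ of a uniform choice among these $h_M$ multisets.

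Let $E$ be a fixed multiset of excess $r$ without components of size $m$. For $M>2r$, the remainder equals $E$ with probability $a_{M-r}/h_M+O(1/M)$. By (v) these probabilities converge, and the limit is positive for some $E$. If the limit for the empty multiset were zero, then $a_M=o(a_{M-r})$ for some $r\ge1$. The radius of convergence of $A$ would then be infinite, a contradiction. So $a_M/h_M$ has a positive limit, and \eqref{eq:goal} holds. \qed

\end{document}
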